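# A short proof of strong well-posedness for one-dimensional stable SDEs with distributional drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Athreya, Butkovsky and Mytnik proved that the equation $dX=b(X)\,dt+dL$, driven by a one-dimensional symmetric $\alpha$-stable process with $1<\alpha<2$, has a unique strong solution for every drift $b\in\mathcal C^\beta$ with $\beta>(1-\alpha)/2$. We give a short, self-contained proof. It uses no PDE, no product of distributions, no Itô formula, no tightness and no Yamada–Watanabe theorem. One inequality shows that the solutions with smoothed drift form a Cauchy sequence in $L^1$, and that every solution is their limit.

## 1. Introduction

### 1.1. The theorem

Let $L$ be a symmetric $\alpha$-stable Lévy process on $\mathbb R$, with $1<\alpha<2$. Let $\mathcal C^\beta=B^\beta_{\infty,\infty}(\mathbb R)$ be the Besov–Hölder space, with norm $\|\cdot\|_\beta$. Write $C_b$ for the bounded continuous functions, and $C_b^\infty$ for the smooth functions that are bounded together with all their derivatives. For $b\in\mathcal C^\beta$ and $x\in\mathbb R$, consider
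$$
X_t=x+\int_0^t b(X_r)\,dr+L_t,\qquad t\ge0. \tag{1}
$$

Following [ABM, Definition 2.1], a *solution* is a process $X=x+A+L$, with $A$ continuous, that has two properties.

- **(S1)** For every sequence $b_n\in C_b^\infty$ converging to $b$ in $\mathcal C^\beta$, we have $\int_0^t b_n(X_r)\,dr\to A_t$ in probability, uniformly on bounded time intervals.
- **(S2)** For every $T>0$ and $\kappa<(1+\beta/\alpha)\wedge1$, there is a constant $C$ such that $\|A_t-A_s\|_{L^2}\le C|t-s|^\kappa$ for $s,t\in[0,T]$.

A *weak* solution is adapted to a filtration $(\mathcal F_t)$ for which $L$ is a Lévy process, meaning that $L$ is adapted and its increments after time $s$ are independent of $\mathcal F_s$. A *strong* solution is adapted to the completed filtration of $L$.

**Theorem A** ([ABM, Theorem 2.2]). *If $\beta>(1-\alpha)/2$, then (1) has a strong solution. Every weak solution driven by the same $L$ is indistinguishable from it.*

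The convergence in (S1) needs a comment, because $C_b^\infty$ is not norm dense in $\mathcal C^\beta$. The January 2018 version of [ABM] uses norm convergence and takes for granted that an approximating sequence exists. If none exists, (S1) is empty and every $A_t=ct$ qualifies. The now standard convention, used for example in [BM], asks instead for boundedness in $\mathcal C^\beta$ and convergence in every $\mathcal C^\gamma$ with $\gamma<\beta$. Such sequences always exist. Our proof covers both conventions: we prove existence for every $b$, and uniqueness whenever (S1) is not empty.

### 1.2. Previous work

Tanaka, Tsuchiya and Watanabe [TTW] proved pathwise uniqueness for bounded continuous drifts. Bass and Chen [BC] proved the Brownian analogue of Theorem A, using a change of variable that removes the drift.

The proof in [ABM] extends the Zvonkin transformation in the form used by Priola [Pr]. It has five parts:

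1. solving a resolvent equation with distributional coefficients;
2. deriving a transformed SDE by Itô calculus for Dirichlet processes;
3. constructing a weak solution by tightness and convergence of stochastic integrals in Skorokhod space;
4. proving pathwise uniqueness for the transformed SDE;
5. applying Kurtz's abstract Yamada–Watanabe theorem.

Chaudru de Raynal and Menozzi [CM] treat time-dependent Besov drifts and obtain pathwise uniqueness in dimension one. They also rely on Zvonkin's idea, together with a Schauder theory for the singular Kolmogorov equation. The weak well-posedness results of [KP, HW] rest on that equation too. Drifts that are measures of Kato class are treated in [MW].

For Brownian and fractional Brownian noise, Butkovsky and Mytnik [BM] avoid PDEs. They prove weak uniqueness by stochastic sewing and generalized couplings, and deduce strong results in dimension one from a comparison principle. For stable noise, all the proofs of Theorem A that I know of use the singular PDE.

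### 1.3. What is new

The contribution of this paper is a proof that needs none of the five parts above. It also gives a somewhat stronger statement, with a larger uniqueness class and a stability rate.

Let $(1-\alpha)/2<\gamma<0$ and $b\in\mathcal C^\gamma$. A *$\gamma$-solution* of (1) is a càdlàg process $Y=x+A+L$, adapted to a filtration for which $L$ is a Lévy process, such that:

- for *some* sequence $g_n\in C_b$ with $\|g_n-b\|_\gamma\to0$, we have $\int_0^t g_n(Y_r)\,dr\to A_t$ in probability for each $t$;
- for each $T$, we have $\|A_t-A_s\|_{L^2}\le C_T|t-s|^{1+\gamma/\alpha}$ on $[0,T]$.

**Theorem B.** *Let $b\in\mathcal C^\beta$ with $\beta>(1-\alpha)/2$, and let $x\in\mathbb R$. There is a process $X=x+A+L$, with $A$ continuous and adapted to the completed filtration of $L$, such that the following hold for all $T>0$ and all $\gamma$ with $(1-\alpha)/2<\gamma<\beta\wedge0$.*

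*(i) For $s,t\in[0,T]$ and $g\in C_b$,*
$$
\|A_t-A_s\|_{L^2}\le C|t-s|^{1+\gamma/\alpha},\qquad
\Big\|\sup_{t\le T}\Big|\int_0^t g(X_r)\,dr-A_t\Big|\Big\|_{L^2}\le C\|g-b\|_\gamma .
$$

*(ii) Every $\gamma$-solution of (1) is indistinguishable from $X$.*

*(iii) If $\tilde X$ is the corresponding process for $\tilde b\in\mathcal C^\beta$ and $\tilde x\in\mathbb R$, then*
$$
\sup_{t\le T}\mathsf E|X_t-\tilde X_t|\le C\big(|x-\tilde x|+\|b-\tilde b\|_\gamma^{\theta}\big),
\qquad \theta=\frac{\alpha-1+2\gamma}{\alpha-1+\gamma}.
$$

*The constants depend only on the law of $L$, on $\gamma$ and $T$, and on a bound for the $\mathcal C^\gamma$ norms of the drifts.*

*Theorem B implies Theorem A.* Under either convention, a sequence as in (S1) converges to $b$ in $\mathcal C^\gamma$. So (i) gives (S1), and it gives (S2) when $\gamma$ is taken close to $\beta\wedge0$. Conversely, a weak solution is a $\gamma$-solution, by (S1) for one sequence and (S2) with $\kappa=1+\gamma/\alpha$. So (ii) gives uniqueness. ∎

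### 1.4. The idea and its sources

The proof combines two facts.

- **Solutions separate slowly.** Let $m$ be the $L^1$ distance, over a time $h$, between two solutions with the same starting point. Averaging by the noise gives $m\lesssim(h^{1+\varepsilon}m)^{1/2}+h^{1+\varepsilon}$, and hence $m\lesssim h^{1+\varepsilon}$. The hypothesis on $\beta$ is exactly what allows $\varepsilon>0$.
- **The flow is Lipschitz in $L^1$.** On the line the flow is monotone, so it suffices that its mean is Lipschitz. This follows from a dyadic comparison with the driftless semigroup.

Thus about $1/h$ local errors of size $h^{1+\varepsilon}$ add up to $O(h^\varepsilon)$, which tends to zero.

The individual devices have precedents. Lemma 1 is the argument of Lê's stochastic sewing lemma [Le], written out for Riemann sums of the kind used in [DD, CM]. Bounds like Lemma 2 are standard in that literature [ABLM, GG]. In Lemma 3, the short-time comparison with the driftless process is in the spirit of [DF], and the use of order to obtain an $L^1$ bound is in the spirit of [CT]. Summing local errors along a flow is classical in numerical analysis, and Shaposhnikov [Sh] used it to prove uniqueness for SDEs. We use no result from these papers.

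## 2. Preliminaries

Fix $\gamma\in((1-\alpha)/2,0)$ and put
$$
\kappa=1+\frac\gamma\alpha,\qquad \delta=\kappa-\frac1\alpha,\qquad
\varepsilon=\kappa+\delta-1=\frac{\alpha-1+2\gamma}{\alpha}.
$$
Then $0<\varepsilon<\delta$, $\ \tfrac12<\kappa<1$ and $\theta=\varepsilon/\delta$. Constants $C$ may depend on $\gamma$ and on the law of $L$.

Besides elementary probability and ODE theory, we use two textbook tools.

**Kolmogorov's criterion.** Suppose that $R_0=0$ and $\|R_t-R_s\|_{L^2}\le K|t-s|^\kappa$ on $[0,T]$. Since $\kappa>1/2$, the process $R$ has a continuous version, which satisfies $\|\sup_{t\le T}|R_t|\|_{L^2}\le C_TK$.

**Littlewood–Paley blocks** [BCD, Chapter 2]. We have $f=\sum_{j\ge-1}\Delta_jf$ and, by definition, $\|f\|_\gamma=\sup_j2^{j\gamma}\|\Delta_jf\|_\infty$. Bernstein's inequality states that $\|\Delta_jf\|_\infty\le C2^{-j}\operatorname{Lip}(\Delta_jf)$ for $j\ge0$. If $b\in\mathcal C^\beta$, the partial sums $\sum_{j\le n}\Delta_jb$ belong to $C_b^\infty$ and converge to $b$ in $\mathcal C^\gamma$ for every $\gamma<\beta$.

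Let $P_tf(y)=\mathsf Ef(y+L_t)$. The density of $L_1$ has an integrable derivative, so scaling gives
$$
\operatorname{Lip}(P_tf)\le Ct^{-1/\alpha}\|f\|_\infty,\qquad f\in C_b,\quad 0<t\le1. \tag{2}
$$
Since $P_t$ commutes with $\Delta_j$, Bernstein's inequality and (2) give, for the same $f$ and $t$,
$$
\|P_tf\|_\infty\le C\|f\|_\gamma\sum_{j\ge-1}2^{-j\gamma}\min(1,2^{-j}t^{-1/\alpha})\le Ct^{\gamma/\alpha}\|f\|_\gamma .
$$
Here we used $-1<\gamma<0$. Writing $P_t=P_{t/2}P_{t/2}$ and using (2) again, we get $\operatorname{Lip}(P_tf)\le Ct^{(\gamma-1)/\alpha}\|f\|_\gamma$.

Integrating these two bounds, we find that for $\ell\le1$ the function $F_\ell=\int_0^\ell P_tf\,dt$ satisfies
$$
\|F_\ell\|_\infty\le C\ell^\kappa\|f\|_\gamma,\qquad \operatorname{Lip}(F_\ell)\le C\ell^\delta\|f\|_\gamma. \tag{3}
$$
Multiplying the two resulting bounds on $|F_\ell(y)-F_\ell(z)|$ gives
$$
|F_\ell(y)-F_\ell(z)|^2\le C\ell^{1+\varepsilon}\|f\|_\gamma^2\,|y-z|. \tag{4}
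$$

## 3. Averaging by the noise

Let $(\mathcal F_t)$ be any filtration for which $L$ is a Lévy process. For a process $X$ on an interval $I$, put
$$
[X]_I=\sup_{r,t\in I,\ r<t}\frac{\|(X_t-X_r)-(L_t-L_r)\|_{L^2}}{(t-r)^\kappa}.
$$

**Lemma 1.** *Let $I=[s,s+h]$ with $0<h\le1$. Let $X,Y$ be càdlàg adapted processes on $I$, and put $m=\sup_{r\in I}\mathsf E|X_r-Y_r|$. For $f\in C_b$,*
$$
\Big\|\int_If(X_r)\,dr\Big\|_{L^2}\le C\|f\|_\gamma\big(h^\kappa+h^{1+\varepsilon}[X]_I\big), \tag{5}
$$
$$
\Big\|\int_I\big(f(X_r)-f(Y_r)\big)\,dr\Big\|_{L^2}\le C\|f\|_\gamma\Big((h^{1+\varepsilon}m)^{1/2}+h^{1+\varepsilon}\big([X]_I+[Y]_I\big)\Big). \tag{6}
$$

*Proof.* We may assume $\|f\|_\gamma=1$. For $n\ge0$, write $\ell=2^{-n}h$ and
$$
S_n(X)=\sum_{i=0}^{2^n-1}F_\ell(X_{s+i\ell}).
$$
We have $F_\ell/\ell\to f$ locally uniformly, and the paths of $X$ are càdlàg. Hence $S_n(X)\to\int_If(X_r)\,dr$ pathwise. Since $|S_n(X)|\le h\|f\|_\infty$, the convergence also holds in $L^2$.

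Let $n\ge1$, and let $r$ range over the $2^{n-1}$ points $s+2i\ell$ with $0\le i<2^{n-1}$. The identity $F_{2\ell}=F_\ell+P_\ell F_\ell$ gives
$$
S_n(X)-S_{n-1}(X)=\sum_r\big(F_\ell(X_{r+\ell})-P_\ell F_\ell(X_r)\big)=\sum_r\rho_r(X)+\sum_r\xi_r(X),
$$
where
$$
\begin{aligned}
\rho_r(X)&=F_\ell(X_{r+\ell})-F_\ell(X_r+L_{r+\ell}-L_r),\\
\xi_r(X)&=F_\ell(X_r+L_{r+\ell}-L_r)-P_\ell F_\ell(X_r).
\end{aligned}
$$

By (3), $\|\rho_r(X)\|_{L^2}\le C\ell^{\delta+\kappa}[X]_I=C\ell^{1+\varepsilon}[X]_I$. Therefore
$$
\Big\|\sum_r\rho_r(X)\Big\|_{L^2}\le C2^{-n\varepsilon}h^{1+\varepsilon}[X]_I,
$$
and likewise for $Y$.

Next, $P_\ell F_\ell(X_r)=\mathsf E[F_\ell(X_r+L_{r+\ell}-L_r)\mid\mathcal F_r]$. So the $\xi_r(X)$ are bounded martingale differences, and are orthogonal in $L^2$. The same is true of the $\xi_r(X)-\xi_r(Y)$. Subtracting a conditional expectation does not increase the $L^2$ norm, so (3) and (4) give
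$$
\Big\|\sum_r\xi_r(X)\Big\|_{L^2}^2\le C2^n\ell^{2\kappa}=C2^{-n(2\kappa-1)}h^{2\kappa},
$$
$$
\Big\|\sum_r\big(\xi_r(X)-\xi_r(Y)\big)\Big\|_{L^2}^2\le C2^n\ell^{1+\varepsilon}m=C2^{-n\varepsilon}h^{1+\varepsilon}m.
$$

Finally, $S_0(X)=F_h(X_s)$. By (3) and (4), $\|S_0(X)\|_{L^2}\le Ch^\kappa$ and $\|S_0(X)-S_0(Y)\|_{L^2}\le C(h^{1+\varepsilon}m)^{1/2}$. Summing the geometric series in $n$ proves (5) and (6). ∎

## 4. The flow of a smooth drift

Fix $M,T\ge1$, and let $f\in C_b^\infty$ with $\|f\|_\gamma\le M$. From now on, constants may also depend on $M$ and $T$, but not otherwise on $f$.

For each path of $L$, Picard iteration gives a unique solution of
$$
\phi_{s,t}(y)=y+\int_s^tf(\phi_{s,r}(y))\,dr+L_t-L_s,\qquad t\ge s.
$$
The flow $\phi$ has the following elementary properties.

- The map $\phi_{s,t}$ is a measurable function of $(L_r-L_s)_{s\le r\le t}$. It is independent of $\mathcal F_s$ and has the law of $\phi_{0,t-s}$.
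- We have $\phi_{r,t}\circ\phi_{s,r}=\phi_{s,t}$ for $s\le r\le t$, and $\operatorname{Lip}(\phi_{s,t})\le e^{(t-s)\operatorname{Lip}(f)}$.
- The map $\phi_{s,t}$ is nondecreasing. Indeed, the difference of two solutions is continuous in time, and it stays at zero once it reaches zero.

**Lemma 2.** *If $\zeta$ is $\mathcal F_s$-measurable and $X_t=\phi_{s,t}(\zeta)$, then $[X]_{[s,s+T]}\le C$.*

*Proof.* Let $I\subset[s,\infty)$ be a closed interval of length $h\le1$. Then $[X]_I\le\|f\|_\infty<\infty$. Applying (5) to the subintervals of $I$, and using $1+\varepsilon-\kappa=\delta$, we get
$$
[X]_I\le C_0M\big(1+h^\delta[X]_I\big),
$$
where $C_0$ is the constant in (5). Choose $h$ so that $C_0Mh^\delta\le1/2$. Then $[X]_I\le2C_0M$. Cover $[s,s+T]$ by $\lceil T/h\rceil$ consecutive intervals of this length and use the triangle inequality. ∎

**Lemma 3.** *For $0\le s\le t\le T$ and $y,z\in\mathbb R$,*
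$$
\mathsf E|\phi_{s,t}(y)-\phi_{s,t}(z)|\le C|y-z|.
$$

*Proof.* Put $Q_tg(y)=\mathsf Eg(\phi_{0,t}(y))$. Since $\mathsf E|L_t|<\infty$, both $P$ and $Q$ are semigroups on the space of Lipschitz functions, bounded or not. For such $g$ and $\ell\le1$, Lemma 2 gives
$$
\|(Q_\ell-P_\ell)g\|_\infty\le\operatorname{Lip}(g)\,\sup_y\mathsf E|\phi_{0,\ell}(y)-y-L_\ell|\le C\ell^\kappa\operatorname{Lip}(g). \tag{7}
$$

Fix $g$ and $\tau\in(0,1]$, and put $\Lambda=\sup_{t\le\tau}\operatorname{Lip}(Q_tg)$. This is at most $e^{\operatorname{Lip}(f)}\operatorname{Lip}(g)$, so it is finite. For $0<t\le\tau$ and $n\ge0$, write $\ell=2^{-n}t$ and
$$
u_n=P_\ell Q_{t-\ell}\,g.
$$
Then $u_0=P_tg$. Also $Q_tg-u_n=(Q_\ell-P_\ell)Q_{t-\ell}\,g$, which tends to zero uniformly by (7). For $n\ge1$,
$$
u_n-u_{n-1}=P_\ell\,(Q_\ell-P_\ell)\,Q_{t-2\ell}\,g.
$$
By (2) and (7), this function has Lipschitz constant at most $C\ell^{-1/\alpha}\ell^\kappa\Lambda=C\ell^\delta\Lambda$. Summing over $n$ and taking the supremum over $t\le\tau$, we obtain
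$$
\Lambda\le\operatorname{Lip}(g)+C\tau^\delta\Lambda .
$$
Choose $\tau$ so that $C\tau^\delta\le1/2$. Then $\Lambda\le2\operatorname{Lip}(g)$ for every Lipschitz $g$. By the semigroup property, $\operatorname{Lip}(Q_tg)\le2^{\lceil T/\tau\rceil}\operatorname{Lip}(g)$ for all $t\le T$.

Now take $g(y)=y$. Since $\phi_{s,t}$ is nondecreasing,
$$
\mathsf E|\phi_{s,t}(y)-\phi_{s,t}(z)|=|Q_{t-s}g(y)-Q_{t-s}g(z)|\le C|y-z|.\qquad∎
$$

This last step is the only essential use of dimension one.

## 5. Comparing a solution with a smooth flow

Let $f$ and $\phi$ be as in Section 4.

**Proposition 4.** *Let $Y$ be a $\gamma$-solution of (1), with $\|b\|_\gamma\le M$ and $[Y]_{[0,T]}\le M$. Then*
$$
\sup_{t\le T}\mathsf E|Y_t-\phi_{0,t}(x)|\le C\|b-f\|_\gamma^\theta .
$$

*Proof.* We work in the filtration from the definition of $Y$ as a $\gamma$-solution. Put $\eta=\|b-f\|_\gamma$ and fix $h\in(0,1]$.

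*Step 1: the local error.* Let $I=[s,u]\subset[0,T]$ have length at most $h$. Put
$$
X_r=\phi_{s,r}(Y_s),\qquad m=\sup_{r\in I}\mathsf E|Y_r-X_r|.
$$
By Lemma 2, $[X]_I+[Y]_I\le C$. Since $X_s=Y_s$, it follows that $m<\infty$.

Let $(g_n)$ be the sequence in the definition of a $\gamma$-solution. For $t\in I$,
$$
Y_t-X_t=\lim_{n\to\infty}\int_s^t(g_n-f)(Y_r)\,dr+\int_s^t\big(f(Y_r)-f(X_r)\big)\,dr,
$$
with the limit taken in probability. Bound the first term by (5) and Fatou's lemma, and the second by (6). This gives
$$
m\le C\eta h^\kappa+C(h^{1+\varepsilon}m)^{1/2}+Ch^{1+\varepsilon}.
$$
The middle term is at most $\frac12m+\frac12C^2h^{1+\varepsilon}$. Hence
$$
\mathsf E|Y_u-\phi_{s,u}(Y_s)|\le m\le C\big(\eta h^\kappa+h^{1+\varepsilon}\big). \tag{8}
$$

*Step 2: summing the local errors.* Given $t\in(0,T]$, choose $0=t_0<\dots<t_N=t$ with steps at most $h$ and $N\le2T/h$. By the flow property,
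$$
Y_t-\phi_{0,t}(x)=\sum_{i=1}^N\Big(\phi_{t_i,t}(Y_{t_i})-\phi_{t_i,t}\big(\phi_{t_{i-1},t_i}(Y_{t_{i-1}})\big)\Big).
$$
In the $i$-th term, both arguments of $\phi_{t_i,t}$ are $\mathcal F_{t_i}$-measurable, while the map $\phi_{t_i,t}$ is independent of $\mathcal F_{t_i}$. Condition on $\mathcal F_{t_i}$, apply Lemma 3, and then apply (8):
$$
\mathsf E|Y_t-\phi_{0,t}(x)|\le C\sum_{i=1}^N\mathsf E\big|Y_{t_i}-\phi_{t_{i-1},t_i}(Y_{t_{i-1}})\big|\le C\big(\eta h^{\kappa-1}+h^\varepsilon\big).
$$
If $\eta=0$, let $h\to0$. Otherwise take $h=(\eta/(2M))^{1/\delta}\le1$. Since $\kappa-1=\varepsilon-\delta$, the right side is then at most $C\eta^{\varepsilon/\delta}=C\eta^\theta$. ∎

## 6. Proof of Theorem B

Let $b_n=\sum_{j\le n}\Delta_jb$, and let $X^n=x+A^n+L$ be the classical solution with drift $b_n$. These processes are adapted to the filtration of $L$, and they do not depend on $\gamma$ or $T$. Fix $\gamma$ and $T$ as in the theorem. We have $\|b_n-b\|_\gamma\to0$, and we consider only those $n$ for which $\|b_n\|_\gamma\le\|b\|_\gamma+1$.

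**Construction of $X$.** By Lemma 2,
$$
\|A^n_t-A^n_s\|_{L^2}\le C|t-s|^\kappa,\qquad s,t\in[0,T], \tag{9}
$$
uniformly in $n$. So $X^k$ is a $\gamma$-solution with drift $b_k$, for the constant approximating sequence. Proposition 4, with $Y=X^k$ and $f=b_n$, gives
$$
\sup_{t\le T}\mathsf E|A^k_t-A^n_t|\le C\|b_k-b_n\|_\gamma^\theta .
$$
Hence, for every $t\ge0$, the sequence $A^n_t$ converges in $L^1$ to a limit $A_t$. By Fatou's lemma, $A$ satisfies (9). By Kolmogorov's criterion we may take $A$ continuous, and this version is adapted to the completed filtration of $L$. Put $X=x+A+L$.

**Proof of (i).** The first bound has just been proved. For the second, let $g\in C_b$ and put
$$
R^n_t=\int_0^t(g-b_n)(X^n_r)\,dr=\int_0^tg(X^n_r)\,dr-A^n_t,\qquad R_t=\int_0^tg(X_r)\,dr-A_t.
$$
For each $r$ we have $X^n_r\to X_r$ in probability, so bounded convergence gives $R^n_t\to R_t$ in $L^1$. By (5), (9) and Fatou's lemma,
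$$
\|R_t-R_s\|_{L^2}\le C\|g-b\|_\gamma|t-s|^\kappa
$$
for $s,t\in[0,T]$ with $|t-s|\le1$, and hence for all $s,t\in[0,T]$. The process $R$ is continuous, so Kolmogorov's criterion gives the second bound.

**Proof of (ii).** Let $Y$ be a $\gamma$-solution, in any filtration for which $L$ is a Lévy process. Proposition 4, with $f=b_n$ and $M$ large enough, gives $\mathsf E|Y_t-X^n_t|\to0$ for each $t$. Thus $Y_t=X_t$ almost surely for each $t$. Both processes are càdlàg, so they are indistinguishable.

**Proof of (iii).** Let $\tilde\phi^n$ be the flow of $\tilde b_n=\sum_{j\le n}\Delta_j\tilde b$. By (i), $X$ is a $\gamma$-solution with $[X]_{[0,T]}\le C$. Proposition 4 and Lemma 3 give, for $t\le T$ and large $n$,
$$
\begin{aligned}
\mathsf E|X_t-\tilde\phi^n_{0,t}(\tilde x)|
&\le\mathsf E|X_t-\tilde\phi^n_{0,t}(x)|+\mathsf E|\tilde\phi^n_{0,t}(x)-\tilde\phi^n_{0,t}(\tilde x)|\\
&\le C\|b-\tilde b_n\|_\gamma^\theta+C|x-\tilde x|.
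\end{aligned}
$$
Letting $n\to\infty$ completes the proof. ∎

**Remark.** The only properties of the Lévy process $L$ that we used are $\mathsf E|L_1|<\infty$ and (2). Theorem B therefore holds, with the same proof, for every real Lévy process that has a finite first moment and satisfies (2) for some $\alpha\in(1,2]$. This includes Brownian motion and the non-symmetric stable processes of index $\alpha>1$.

## References

- **[ABM]** S. Athreya, O. Butkovsky, L. Mytnik, *Strong existence and uniqueness for stable stochastic differential equations with distributional drift*, Ann. Probab. 48 (2020); arXiv:1801.03473. Numbering refers to the arXiv version of January 2018.
- **[ABLM]** S. Athreya, O. Butkovsky, K. Lê, L. Mytnik, *Well-posedness of stochastic heat equation with distributional drift and skew stochastic heat equation*, Comm. Pure Appl. Math. 77 (2024).
- **[BCD]** H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.
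- **[BC]** R. F. Bass, Z.-Q. Chen, *Stochastic differential equations for Dirichlet processes*, Probab. Theory Related Fields 121 (2001), 422–446.
- **[BM]** O. Butkovsky, L. Mytnik, *Weak uniqueness for singular stochastic equations*, arXiv:2405.13780.
- **[CM]** P.-É. Chaudru de Raynal, S. Menozzi, *On multidimensional stable-driven stochastic differential equations with Besov drift*, Electron. J. Probab. 27 (2022); arXiv:1907.12263.
- **[CT]** M. G. Crandall, L. Tartar, *Some relations between nonexpansive and order preserving mappings*, Proc. Amer. Math. Soc. 78 (1980), 385–390.
- **[DF]** A. Debussche, N. Fournier, *Existence of densities for stable-like driven SDE's with Hölder continuous coefficients*, J. Funct. Anal. 264 (2013).
- **[DD]** F. Delarue, R. Diel, *Rough paths and 1d SDE with a time dependent distributional drift: application to polymers*, Probab. Theory Related Fields 165 (2016).
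- **[GG]** L. Galeati, M. Gerencsér, *Solution theory of fractional SDEs in complete subcritical regimes*, arXiv:2207.03475.
- **[HW]** Z. Hao, M. Wu, *SDE driven by cylindrical α-stable process with distributional drift*, arXiv:2305.18139.
- **[KP]** H. Kremp, N. Perkowski, *Multidimensional SDE with distributional drift and Lévy noise*, Bernoulli 28 (2022).
- **[Le]** K. Lê, *A stochastic sewing lemma and applications*, Electron. J. Probab. 25 (2020); arXiv:1810.10500.
- **[MW]** L. Mytnik, J. Weinberger, *Strong existence and uniqueness for singular SDEs driven by stable processes*, arXiv:2404.13729.
- **[Pr]** E. Priola, *Pathwise uniqueness for singular SDEs driven by stable processes*, Osaka J. Math. 49 (2012), 421–447.
- **[Sh]** A. V. Shaposhnikov, *Some remarks on Davie's uniqueness theorem*, Proc. Edinb. Math. Soc. 59 (2016).
- **[TTW]** H. Tanaka, M. Tsuchiya, S. Watanabe, *Perturbation of drift-type for Lévy processes*, J. Math. Kyoto Univ. 14 (1974), 73–92.
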